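\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\cx{\mathcal{X}}\def\cy{\mathcal{Y}}\def\cz{\mathcal{Z}}\def\co{\mathcal{O}}
\def\gr{\mathrm{Gr}}\def\lm{\mathrm{lim}}\def\Tss{T^{\mathrm{ss}}}
\def\db{\underline{\Omega}^0}\def\cone{\mathrm{Cone}}

\begin{document}

\title[Recognizing the stable limit]{Hodge Theory of Degenerations:\\ Recognizing the Stable Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the theorem that du Bois and semi-log-canonical degenerations preserve the frontier Hodge numbers, with no restriction on the singular locus. It gives a Hodge-theoretic characterization of KSBA stability and a monodromy criterion for stable reduction in every dimension. We also construct singular limits of Calabi--Yau manifolds that have no vanishing cycles in the middle degree, or that occur only in codimension three.
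\end{abstract}

\maketitle

\section{Introduction}

To study a compactified moduli space through periods, one needs a dictionary between singular fibers and limit mixed Hodge structures (LMHS). One direction is well developed. Steenbrink \cite{St81} showed that a du Bois fiber carries the whole \emph{frontier} $\gr_F^0$ of the LMHS. By Koll\'ar--Kov\'acs \cite{KK}, this covers the semi-log-canonical (slc) fibers of KSBA theory. Kerr and Laza \cite{KL} fitted these results into the Clemens--Schmid formalism and began to extend them deeper into the Hodge filtration; see \cite{FL,Ni,Di} for later work.

This paper concerns the opposite direction: \emph{what does the LMHS say about the singularities of the special fiber?} We show that it recognizes du Bois, slc and log-terminal limits, provided one allows a cyclic cover. We also show that the periods of a Calabi--Yau family need not recognize a smooth limit.

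Throughout, a \emph{degeneration} is a flat projective morphism $f\colon\cx\to\Delta$ of relative dimension $n\ge1$, obtained by restricting an algebraic family over a smooth curve to a small disk. We assume that $\cx$ is normal and that $f$ is smooth over $\Delta^*$. Nothing is assumed about the scheme $X_0=f^*(0)$; for us, ``du Bois'' and ``slc'' include ``reduced''. We call $f$ \emph{locally stable} if $K_\cx$ is $\QQ$-Cartier and $(\cx,X_0)$ is log canonical. When $K_\cx$ is $\QQ$-Cartier, this is equivalent to $X_0$ being slc \cite[\S2.1]{Kol}. We call $f$ \emph{stable} if in addition $K_\cx$ is $f$-ample.

Following Dolgachev \cite{Do} and Steenbrink, we say that $f$ is \emph{insignificant} if the specialization maps
\[
\mathrm{sp}\colon \gr_F^0H^k(X_0)\longrightarrow\gr_F^0H^k_\lm(X_t)
\]
are isomorphisms for all $k$. Let $M_x$ be the Milnor fiber at $x\in X_0$. We say that $f$ is \emph{insignificant at $x$} if $\gr_F^0\tilde H^k(M_x)=0$ for all $k$. Our first result is local and does not need $f$ to be proper.

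\begin{thm}\label{thA}
Let $f$ be a degeneration.
\begin{itemize}
\item[(i)] $X_0$ is du Bois if and only if it is Cohen--Macaulay and $f$ is insignificant at every point.
\item[(ii)] Suppose that $K_\cx$ is $\QQ$-Cartier. Then $f$ is locally stable if and only if the local index-one covers of $\cx$ are insignificant at every point.
\end{itemize}
\end{thm}

No depth hypothesis is made in (ii). Neither the Cohen--Macaulay condition in (i) nor the covers in (ii) can be omitted (Example \ref{exCone}). When the non-du Bois locus is finite, Theorem \ref{thDefect} computes the frontier of the vanishing cohomology from $X_0$ alone. In that case it answers, for the frontier, the question about non-log-canonical fibers raised in \cite[Rem.~1.5]{KL}.

If there are enough canonical forms, one global cohomology group suffices. Write $\Tss$ for the semisimple part of the monodromy.

\begin{thm}\label{thB}
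Let $f$ be a degeneration such that $\omega_\cx$ is generated by global sections. Assume that $X_0$ is Cohen--Macaulay or that $\omega_\cx$ is invertible. The following are equivalent:
\begin{itemize}
\item[(a)] $X_0$ is du Bois;
\item[(b)] $f$ is insignificant;
\item[(c)] $\mathrm{sp}$ maps onto $\gr_F^0H^n_\lm(X_t)$.
\end{itemize}
If $\omega_\cx$ is invertible, they are equivalent to local stability. If $\cx$ has rational singularities, they are equivalent to
\begin{itemize}
\item[(d)] $\Tss$ is the identity on $\gr_F^0H^n_\lm(X_t)$.
\end{itemize}
Finally, $X_0$ has rational singularities if and only if \emph{(c)} holds and $W_{n-1}\gr_F^0H^n_\lm(X_t)=0$.
\end{thm}

The KSBA setting reduces to this case. Suppose that $rK_\cx$ is Cartier and generated by global sections. A general section of $\omega_\cx^{[r]}$ defines a \emph{pluricanonical cover}
\[
\cz=\mathrm{Spec}_\cx\bigoplus_{i=0}^{r-1}\omega_\cx^{[-i]},
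\]
and $h\colon\cz\to\Delta$ is again a degeneration. With this cover, both parts of \cite[Thm.~1.2]{KL} become equivalences.

\begin{thm}\label{thC}
In this situation:
\begin{itemize}
\item[(i)] $f$ is locally stable if and only if $h$ is insignificant;
\item[(ii)] $X_0$ is log-terminal if and only if $h$ is insignificant and $W_{n-1}\gr_F^0H^n_\lm(Z_t)=0$.
\end{itemize}
\end{thm}

A family of curves of genus at least two has a stable filling exactly when its monodromy is unipotent \cite{DM}. The same statement is false for surfaces (Example \ref{exGlobal}). The following version holds in all dimensions.

\begin{cor}\label{corDM}
Consider an algebraic family of canonically polarized manifolds over $\Delta^*$. Let $\cx\to\Delta$ be the relative canonical model of any projective extension with smooth total space, and let $\cz$ be a pluricanonical cover of $\cx$. The family has a stable extension over $\Delta$, without base change, if and only if $\Tss$ is the identity on $\gr_F^0H^n_\lm(Z_t)$.
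\end{cor}

The next question is whether Hodge theory can tell a smooth limit from a log-terminal one. For isolated complete intersection singularities the discriminant is a divisor, and there are always vanishing cycles in degree $n$. Both properties fail for Calabi--Yau manifolds. Here ``Calabi--Yau'' means that $\omega$ is trivial and $H^i(\co)=0$ for $0<i<n$.

\begin{thm}\label{thD}
\leavevmode
\begin{itemize}
\item[(i)] For every $n\ge4$ there is a flat polarized family over a ball $B\subset\CC^3$ whose fibers over $B\setminus\{0\}$ are smooth Calabi--Yau $n$-folds, and whose central fiber is singular, Gorenstein and terminal. On any punctured arc through $0$ the family is differentiably trivial, yet it has no smooth polarized filling.
\item[(ii)] For $n=5,6$ there is a degeneration of Calabi--Yau $n$-folds such that $X_0$ has isolated Gorenstein terminal singularities, no base change has a smooth polarized filling, and
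\[
\mathrm{sp}\colon H^n(X_0,\ZZ)\to H^n(X_t,\ZZ)
\]
is surjective. For $n=6$ it is an isomorphism.
\end{itemize}
\end{thm}

\begin{rem}
For isolated singularities, Theorems \ref{thA}(i) and \ref{thDefect} are essentially due to Steenbrink \cite{St81,St83}. Kov\'acs \cite{Kv12} characterized du Bois singularities by the Hodge theory of general linear sections of the variety itself. For minimal Calabi--Yau models, the content of Theorem \ref{thB} is known from \cite{Wa,To,EFM}, and Takayama \cite{Ta} studied related criteria for minimal varieties. Cynk and van Straten \cite{CvS} found Calabi--Yau threefolds with trivial monodromy on cohomology and no smooth filling. Theorem \ref{thD} rests on the classical dual defect of $\mathrm{Gr}(2,5)$; see \cite{Ein}.
\end{rem}

\begin{rem}
Our converse theorems concern only the frontier. We have not been able to decide whether the phenomena of Theorem \ref{thD} occur for threefolds. In particular, we do not know whether every smoothing of an isolated Gorenstein canonical threefold singularity has $b_3(M_x)>0$.
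\end{rem}

\subsection*{Structure of the paper}
Section \ref{S2} expresses the frontier of the nearby cycles in terms of a semistable model. Section \ref{S3} proves the local results and Section \ref{S4} the global ones. Section \ref{S5}, which is independent of the others, contains the Calabi--Yau examples.

\section{The frontier of the nearby cycles}\label{S2}

Fix a semistable reduction. That is, choose a base change $t=\tau^d$, put $\cx'=\cx\times_\Delta\Delta'$, and choose a projective morphism $\pi\colon\cy\to\cx'$ with the following properties: $\pi$ is an isomorphism off $X_0$, the space $\cy$ is smooth, and the special fiber $Y_0$ of $g\colon\cy\to\Delta'$ is a reduced simple normal crossing divisor. We do not normalize $\cx'$. Thus $\cx'$ is reduced and $S_2$, its special fiber is $X_0$, and $\omega_{\cx'/\Delta'}$ is the pullback of $\omega_{\cx/\Delta}$. Put $Y_x=\pi^{-1}(x)$.

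By \cite{St76}, the sheaves $R^kg_*\co_\cy$ are locally free and commute with base change, and
\begin{equation}\label{eqLim}
\gr_F^0H^k_\lm(X_t)\cong\gr_F^0H^k(Y_0)\cong H^k(Y_0,\co).
\end{equation}
The rest of this section is local on $\cx$ and does not use properness of $f$. The mixed Hodge structure on $H^k(M_x)$ is that of the stalk of the nearby cycles \cite{Sa}.

\begin{lem}\label{lemStalk}
We have $\gr_F^0H^k(M_x)\cong\gr_F^0H^k(Y_x)$, and this space is a quotient of $(R^k\pi_*\co_\cy)_x$.
\end{lem}

\begin{proof}
Nearby cycles are unchanged by base change and commute with proper direct images. Hence $H^k(M_x)=\mathbb{H}^k(Y_x,\psi_g\QQ_\cy)$. The weight-graded pieces of the vanishing cycles $\phi_g\QQ_\cy$ are sums of shifts of $\QQ_S(-j)$, where $S$ is a closed stratum of $Y_0$ and $j\geq1$. So their cohomology on $Y_x$ has no $\gr_F^0$, which proves the first claim.

For the second, the projection onto $\gr_F^0$ factors as
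\[
H^k(Y_x,\CC)=(R^k\pi_*\CC)_x\to(R^k\pi_*\co_\cy)_x\to\mathbb{H}^k(Y_x,\db_{Y_x})=\gr_F^0H^k(Y_x).\qedhere
\]
\end{proof}

In the top degree this quotient can be computed exactly.

\begin{lem}\label{lemTop}
Let $W$ be a variety of dimension $i+1\ge2$ over $\Delta'$. Let $\rho\colon V\to W$ be projective and birational, with $V$ semistable over $\Delta'$. For every $x$ in the special fiber of $W$,
\[
\gr_F^0H^i(\rho^{-1}(x))\cong(R^i\rho_*\co_V)_x\big/\tau(R^i\rho_*\co_V)_x .
\]
\end{lem}

\begin{proof}
The fibers of $\rho$ have dimension at most $i$, so $R^i\rho_*$ is right exact. The right-hand side is therefore $(R^i\rho_*\co_{V_0})_x$.

Write $V_0=E+E'$, where $E$ is the union of the components contracted to $x$, and consider
\[
0\to\co_{E'}(-E)\to\co_{V_0}\to\co_E\to0 .
\]
The fiber of $E'$ over $x$ has dimension less than $i$. Hence
\[
(R^i\rho_*\co_{V_0})_x=H^i(E,\co_E)=\gr_F^0H^i(E).
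\]
Finally, $U=\rho^{-1}(x)\setminus E$ has dimension less than $i$, and $\gr_F^0H^k_c(U)=0$ for $k>\dim U$. So restriction to $E$ is an isomorphism on $\gr_F^0H^i$.
\end{proof}

Both converse theorems pass through the extension property
\begin{equation}\tag{E}
\pi_*\omega_{\cy/\Delta'}=\omega_{\cx'/\Delta'} .
\end{equation}
It says that local sections of $\omega_{\cx/\Delta}$ pull back to regular sections of $\omega_{\cy/\Delta'}$. The next lemma collects known facts about it.

\begin{lem}\label{lemE}
\leavevmode
\begin{itemize}
\item[(i)] The following are equivalent: $X_0$ is du Bois; $\cx'$ has rational singularities; $X_0$ is Cohen--Macaulay and \emph{(E)} holds.
\item[(ii)] If $\omega_\cx$ is invertible, the following are equivalent: \emph{(E)} holds; $f$ is locally stable; $X_0$ is du Bois.
\end{itemize}
\end{lem}

\begin{proof}
(i) The last two conditions are equivalent by Grauert--Riemenschneider vanishing and duality. If $X_0$ is du Bois, then $\cx'$ has rational singularities by \cite[Thm.~5.1]{Sch}. Conversely, suppose that $R\pi_*\co_\cy=\co_{\cx'}$. Reducing modulo $\tau$ shows that the composite
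\[
\co_{X_0}\to\db_{X_0}\to R\pi_*\co_{Y_0}
\]
is an isomorphism. So $X_0$ is reduced, and it is du Bois by \cite[Thm.~2.3]{Kv99}.

(ii) Let $\eta$ be a local generator of $\omega_{\cx/\Delta}$. Then $\eta\wedge dt/t$ generates $\omega_\cx(X_0)$, and its pullback to $\cy$ is a constant multiple of $\eta\wedge d\tau/\tau$. Under (E), this form has at most simple poles along $Y_0$. Hence $(\cx,X_0)$ is log canonical by \cite[Prop.~5.20]{KM}. An slc fiber is du Bois by \cite{KK}, and a du Bois fiber gives (E) by (i).
\end{proof}

\section{The converse theorem (1): Milnor fibers}\label{S3}

A priori, the quotient in Lemma \ref{lemStalk} could vanish at every point while $R^k\pi_*\co_\cy\neq0$, and Example \ref{exCone} shows that this happens. It cannot happen when the support of $R^k\pi_*\co_\cy$ is as large as possible, and those are the only direct images that obstruct (E).

\begin{prop}\label{propKey}
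If $f$ is insignificant at every point, then $X_0$ is reduced and \emph{(E)} holds.
\end{prop}

\begin{proof}
At a general point of a component of $X_0$ of multiplicity $m$, the Milnor fiber has $m$ connected components. Since $H^0$ has type $(0,0)$, we get $m=1$. As $\cx$ is $S_2$, it follows that $X_0$ is reduced and $\cx'$ is normal.

Put $R^i=R^i\pi_*\co_\cy$ for $i\ge1$. Its support lies in the locus where the fibers of $\pi$ have dimension at least $i$, so it has codimension at least $i+1$ in $\cx'$. We claim that
\begin{equation}\label{eqCodim}
\operatorname{codim}\operatorname{Supp}R^i\ge i+2\qquad(i\ge1).
\end{equation}

Suppose that the support has a component $\Sigma$ of codimension $i+1$. Let $W\subset\cx'$ be an intersection of $\dim\Sigma$ general very ample divisors, and pick $x\in W\cap\Sigma$. By Bertini's theorem, applied to $\cy$ and to the strata of $Y_0$, the preimage $V=\pi^{-1}(W)$ is semistable and birational to $W$. A general divisor contains no associated point of the higher direct images. Hence $R^i\pi_*\co_V=R^i\otimes\co_W$, and this sheaf is nonzero at $x$.

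The fiber of $V$ over $x$ is $Y_x$. By Lemma \ref{lemTop} and Nakayama's lemma, $\gr_F^0H^i(Y_x)\ne0$. By Lemma \ref{lemStalk}, this contradicts insignificance at $x$. So \eqref{eqCodim} holds.

Now let $\zeta$ be any scheme-theoretic point of $X_0$, of codimension $j+1$ in $\cx'$. Let $\mathcal{C}$ be the cone of $\co_{\cx'}\to R\pi_*\co_\cy$. Its cohomology sheaves are the $R^i$. By \eqref{eqCodim}, the stalk $R^i_\zeta$ is zero or has support of dimension less than $j-i$. Thus $H^{j-i}_\zeta(R^i)=0$ for all $i$, and so $H^j_\zeta(\mathcal{C})=0$. Therefore
\[
H^{j+1}_\zeta(\co_{\cx'})\to H^{j+1}_\zeta(R\pi_*\co_\cy)
\]
is injective. This map is Matlis dual to $(\pi_*\omega_\cy)_\zeta\to\omega_{\cx',\zeta}$, which is therefore surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(i) If $X_0$ is du Bois, then $\cx'$ has rational singularities. So $X_0$ is Cohen--Macaulay, and Lemma \ref{lemStalk} gives insignificance at every point. The converse follows from Proposition \ref{propKey} and Lemma \ref{lemE}(i).

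(ii) An index-one cover is normal, is \'etale in codimension one and over $\Delta^*$, and has invertible canonical sheaf. It is locally stable exactly when $f$ is \cite[Prop.~5.20]{KM}. We may therefore assume that $\omega_\cx$ is invertible. If $f$ is locally stable, then $X_0$ is du Bois and (i) applies. The converse follows from Proposition \ref{propKey} and Lemma \ref{lemE}(ii).
\end{proof}

\begin{example}\label{exCone}
Let $A$ be a very ample line bundle on a smooth projective surface $S$, and let $\cx=\operatorname{Spec}\bigoplus_{k\ge0}H^0(S,A^k)$. Take for $f$ a general section of $A$. Blowing up the vertex $x$ gives a semistable model with $Y_x=S$. So $f$ is insignificant at every point whenever $S$ is rational.

(a) Let $S\subset\PP^1\times\PP^2$ be a smooth divisor of bidegree $(1,4)$, and let $A=\co(1,1)$. Then $H^1(S,A)\cong H^2(\PP^1\times\PP^2,\co(0,-3))\neq0$. Hence $\cx$ does not have rational singularities, and $X_0$ is not du Bois. This shows that Theorem \ref{thA}(i) needs the Cohen--Macaulay condition.

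(b) Let $(S,A)=(\PP^2,\co(4))$, so that $\cx=\CC^3/\mu_4$. Then $X_0$ is a cone over a curve of genus $3$. It is du Bois but not slc. This shows that Theorem \ref{thA}(ii) needs the index-one covers.
\end{example}

We now measure the failure of insignificance. For any reduced variety $X$, the maps $H^i_x(\co_X)\to H^i_x(\db_X)$ are surjective; this is the local dual of \cite[Thm.~3.3]{KS}. Suppose that $X$ is Cohen--Macaulay of dimension $m$ and du Bois away from $x$. Then $\mathcal{D}_X=\cone(\co_X\to\db_X)$ has cohomology only in degree $m-1$, and
\begin{equation}\label{eqDefect}
\mathcal{H}^{m-1}(\mathcal{D}_X)\hookrightarrow H^m_x(\co_X).
\end{equation}
Let $\delta(X,x)$ be the length of $\mathcal{H}^{m-1}(\mathcal{D}_X)$. The singularity of $X$ at $x$ need be neither isolated nor normal.

\begin{thm}\label{thDefect}
Suppose that $X_0$ is reduced and Cohen--Macaulay, and du Bois on a punctured neighborhood of $x$. Then $\gr_F^0\tilde H^k(M_x)=0$ for $k\ne n$, and
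\[
\dim\gr_F^0H^n(M_x)=\delta(X_0,x).
\]
In particular, these dimensions do not depend on the smoothing.
\end{thm}

\begin{proof}
We work near $x$. The variety $\cx'$ is Cohen--Macaulay, and by Lemma \ref{lemE} it has rational singularities away from $x$. Grauert--Riemenschneider vanishing and local duality give $H^i_x(R\pi_*\co_\cy)=0$ for $i\le n$. Hence the cone of $\co_{\cx'}\to R\pi_*\co_\cy$ is $R[-n]$, where $R=R^n\pi_*\co_\cy$ is a submodule of $H^{n+1}_x(\co_{\cx'})$ of finite length.

Lemma \ref{lemStalk} now gives the vanishing, and Lemma \ref{lemTop} gives $\gr_F^0H^n(M_x)\cong R/\tau R$.

The Mayer--Vietoris triangle of $\pi$ identifies
\[
\mathcal{V}:=\cone(\db_{X_0}\to R\pi_*\co_{Y_0})\cong\cone(\db_{\cx'}\to R\pi_*\co_\cy)\cong\cone(\mathcal{D}_{\cx'}\to R[-n]).
\]
The injection \eqref{eqDefect} for $\cx'$ factors through $R$. So $\mathcal{V}$ has cohomology only in degree $n$. On the other hand, there is a triangle
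\[
\mathcal{D}_{X_0}\to\cone(\co_{X_0}\to R\pi_*\co_{Y_0})\to\mathcal{V}\xrightarrow{+1}.
\]
Its middle term is the complex $[R\xrightarrow{\tau}R]$ in degrees $n-1$ and $n$. Thus $\mathcal{H}^{n-1}(\mathcal{D}_{X_0})$ is the kernel of $\tau$ on $R$, which has the same length as $R/\tau R$.
\end{proof}

\section{The converse theorem (2): Limit cohomology and monodromy}\label{S4}

\begin{proof}[Proof of Theorem \ref{thB}]
The implication (a)$\Rightarrow$(b) is Steenbrink's theorem \cite{St81}, and (b)$\Rightarrow$(c) is clear.

Assume (c). By \eqref{eqLim}, there are classes $\alpha_1,\dots,\alpha_p\in H^n(\cx,\CC)=H^n(X_0,\CC)$ whose images span $H^n(Y_0,\co)$. By Nakayama's lemma, their pullbacks generate $R^ng_*\co_\cy$ near $\tau=0$.

Let $\eta$ be a global section of $\omega_{\cx/\Delta}$. Each function
\[
t\longmapsto\int_{X_t}\alpha_i\wedge\eta
\]
is holomorphic at $t=0$. Indeed, up to a constant it is the image of $\alpha_i\cdot\eta$ under the trace map $R^nf_*\omega_{\cx/\Delta}\to\co_\Delta$. This trace exists without a depth hypothesis, because $\omega_\cx[n+1]$ maps to the dualizing complex.

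The pullback of $\eta$ is a meromorphic section of $g_*\omega_{\cy/\Delta'}=(R^ng_*\co_\cy)^\vee$. We have just seen that it pairs holomorphically with a set of generators, so it is regular. Since the sections $\eta$ generate $\omega_{\cx/\Delta}$, property (E) holds. Lemma \ref{lemE} now gives (a), as well as the assertion about local stability.

If $\cx$ has rational singularities, then $\mathrm{sp}$ identifies $\gr_F^0H^n(X_0)$ with the $\Tss$-invariants in $\gr_F^0H^n_\lm(X_t)$ \cite[Prop.~9.2]{KL}. So (c) and (d) are equivalent.

For the last assertion we may assume (a) and (b), since rational singularities are du Bois \cite{Kv99}. Then $X_0$ is Cohen--Macaulay, and
\[
H^n(X_0,\co)=\gr_F^0H^n(X_0)=\gr_F^0H^n_\lm(X_t).
\]
Let $\nu\colon\tilde X_0\to X_0$ be a resolution. The kernel of $H^n(X_0)\to H^n(\tilde X_0)$ is $W_{n-1}$. So the weight condition says that $H^n(X_0,\co)\to H^n(\tilde X_0,\co)$ is injective. By Serre duality, this means that every section of $\omega_{X_0}$ lies in $\nu_*\omega_{\tilde X_0}$.

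The sheaf $\omega_{X_0}$ is generated by global sections. Hence the last condition is equivalent to $\nu_*\omega_{\tilde X_0}=\omega_{X_0}$. For a Cohen--Macaulay variety, this equality characterizes rational singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $q\colon\cz\to\cx$ be the cover, with branch divisor $D\in|rK_\cx|$. By Bertini's theorem, $D$ is reduced, contains no component of $X_0$, and is smooth over $\Delta^*$ after shrinking. So $\cz$ is normal and $h$ is a degeneration.

The reduced preimage of $D$ is linearly equivalent to $q^*K_\cx$. The ramification formula therefore gives
\[
\omega_\cz\cong q^*\omega_\cx^{[r]}.
\]
This sheaf is invertible and generated by global sections, so Theorem \ref{thB} applies to $h$. Moreover,
\begin{equation}\label{eqCrep}
K_\cz+Z_0=q^*\bigl(K_\cx+X_0+(1-\tfrac1r)D\bigr).
\end{equation}

Since $D$ is general in a base-point-free system, its pullback to a log resolution of $(\cx,X_0)$ is smooth and transverse to all strata. Hence adding $(1-\frac1r)D$ does not affect whether the pair is log canonical, or purely log-terminal. By \eqref{eqCrep} and \cite[Prop.~5.20]{KM}, each of these two properties holds for $(\cx,X_0)$ exactly when it holds for $(\cz,Z_0)$.

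Part (i) now follows from Theorem \ref{thB}. By inversion of adjunction \cite[Thm.~5.50]{KM}, $X_0$ is log-terminal exactly when $Z_0$ is. As $\omega_\cz$ is invertible, this happens exactly when $Z_0$ has rational singularities. So (ii) follows from Theorem \ref{thB} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDM}]
The canonical model $\cx$ exists by \cite{BCHM}, and it agrees with the given family over $\Delta^*$. The total space of a stable extension has canonical singularities and relatively ample canonical class, so it must be $\cx$. Thus a stable extension exists exactly when $\cx$, or equivalently $\cz$, is locally stable.

The pair $(\cx,(1-\frac1r)D)$ is klt. Hence $\cz$ is klt and has rational singularities. Criterion (d) of Theorem \ref{thB} now applies to $h$.
\end{proof}

\begin{example}\label{exGlobal}
(a) Degenerate a general cubic surface linearly to three planes through a line. In positive degrees both frontiers vanish, so the degeneration is insignificant. The special fiber is not seminormal, hence not du Bois. So Theorem \ref{thB} needs a positivity hypothesis on $\omega_\cx$.

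(b) Let $S$ be a fake projective plane with a nontrivial automorphism, and form the isotrivial family over $\Delta^*$ with this automorphism as monodromy. The monodromy on $H^*(S,\QQ)$ is trivial. There is no stable extension, since after base change the Galois group acts nontrivially on the stable limit $S$. So the cover in Corollary \ref{corDM} cannot be omitted.
\end{example}

\section{Singularities that the periods do not see}\label{S5}

\subsection{The local model}
Let $\Lambda=\bigwedge^2\CC^5$, and let $P\subset\Lambda$ be the cone of decomposable vectors. It has dimension $7$ and is smooth away from $0$. For $c\in\{1,2,3\}$, let $\ell\colon\Lambda\to\CC^c$ be a general linear map, with kernel $\Lambda_0$.

\begin{lem}\label{lemPf}
The map $\ell\colon P\to\CC^c$ is flat, and is smooth at every point other than $0$. Its central fiber has an isolated Gorenstein terminal singularity. For $c=1,2$, its Milnor fiber is homotopy equivalent to $S^4$.
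\end{lem}

\begin{proof}
The conormal space of $P$ at $u\wedge v\neq0$ is $\bigwedge^2\langle u,v\rangle^\perp$, which consists of forms of rank at most $2$. Such forms make up a cone of codimension $3$ in $\Lambda^\vee$. A general subspace of dimension $c\le3$ meets this cone only at $0$. This proves smoothness. Flatness follows because $P$ is Cohen--Macaulay and the fibers have the expected dimension.

The central fiber is the cone over a smooth linear section of $\mathrm{Gr}(2,5)$ with anticanonical bundle $\co(5-c)$. It is Gorenstein. Blowing up the vertex resolves it with discrepancy $4-c>0$, so it is terminal.

By homogeneity, the Milnor fiber is homotopy equivalent to the affine fiber of $\ell$ over a nonzero point. For $c=1$, the map $\ell$ is a skew form of rank $4$. Dividing $\CC^5$ by its kernel exhibits $M=P\cap\{\ell=1\}$ as a $\CC^2$-bundle over
\[
\{\xi\in\textstyle\bigwedge^2\CC^4:\ \xi\wedge\xi=0,\ \ell(\xi)=1\}.
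\]
This is a smooth affine quadric of dimension $4$, so $M\simeq S^4$.

For $c=2$, write $\ell=(\ell_1,\ell_2)$ and $M=P\cap\{\ell_1=1\}$. Every member of the pencil that $\ell$ cuts on $\mathrm{Gr}(2,5)$ is smooth, and so is the base locus. By Ehresmann's theorem, $\ell_2\colon M\to\CC$ is a fiber bundle. Its fiber is therefore homotopy equivalent to $M$.
\end{proof}

\subsection{Projective families}
Put $j=7-c$ and split $\Lambda=\Lambda_0\oplus\CC^c$. Use homogeneous coordinates $(a,y,z)\in\Lambda_0\oplus\CC^2$ on $\PP^{j+4}$. Let $G$ be a general form of degree $e$. For $b$ in a small ball $B\subset\CC^c$, set
\[
Q_b=\{\,[a:y:z]\ :\ a+yb\in P,\ \ G(a,y,z)=0\,\},
\]
and let $\mathcal{Q}\to B$ be the resulting family.

By Bertini's theorem, $Q_0$ is smooth of dimension $j$ away from the line $\{a=0\}$. It meets this line in $e$ points, all with $y\neq0$. At each of them, $a/y$ gives local coordinates on the hypersurface $\{G=0\}$. Thus $(a/y,b)\mapsto a/y+b$ identifies the germ of $\mathcal{Q}\to B$ with the germ of $\ell\colon P\to\CC^c$ at $0$.

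By Lemma \ref{lemPf}, after shrinking $B$ the family is flat, and is smooth except at these $e$ points of $Q_0$. The Pfaffian resolution \cite{BE}
\[
0\to\co(-5)\to\co(-3)^{\oplus5}\to\co(-2)^{\oplus5}\to\co
\]
shows that every $Q_b$ is arithmetically Gorenstein, with
\begin{equation}\label{eqCan}
\omega_{Q_b}\cong\co(e-j),\qquad H^i(Q_b,\co)=0\quad(0<i<j).
\end{equation}

\begin{lem}\label{lemFill}
Let $\cx\to\Delta$ be a polarized degeneration of Calabi--Yau manifolds whose special fiber is singular, Gorenstein and terminal. Then no base change of it has a smooth polarized filling.
\end{lem}

\begin{proof}
The hypotheses are preserved by base change, so it is enough to treat $\cx$ itself. By inversion of adjunction, $\cx$ is terminal.

Let $\cx^+$ be a smooth polarized filling. Both special fibers are irreducible and reduced, so both total spaces have trivial canonical class. The birational map $\cx\dashrightarrow\cx^+$ is then an isomorphism in codimension one \cite[Thm.~3.52]{KM}. It matches the two relatively ample classes, so it is an isomorphism. This is impossible, since $X_0$ is singular.
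\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
(i) Take $c=3$, so that $j=4$. For $n=4$, take $e=4$; by \eqref{eqCan}, the family $\mathcal{Q}\to B$ has the required fibers.

For $n\geq5$, take $e=3$, so that $\omega_{Q_b}=\co(-1)$. Let $\cx\subset\mathcal{Q}\times\PP^{n-3}$ be cut out by a general form of bidegree $(1,n-2)$. By Bertini's theorem, $X_0$ is smooth over the smooth locus of $Q_0$. Over each of the three singular points of $Q_0$, the fiber of $\cx\to\mathcal{Q}$ is a smooth hypersurface, so this projection is smooth there. Hence $X_0$ is singular, Gorenstein and terminal, while $X_b$ is smooth for small $b\ne0$. As a smooth anticanonical divisor in a Fano manifold, $X_b$ is Calabi--Yau.

Since $B\setminus\{0\}$ is simply connected, every map $\Delta^*\to B\setminus\{0\}$ is null-homotopic. The pullback of the family along it is therefore differentiably trivial. Lemma \ref{lemFill} excludes a smooth polarized filling.

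(ii) Take $c=7-n$ and $e=n$, and restrict $\mathcal{Q}\to B$ to a line through $0$. The general fiber is Calabi--Yau by \eqref{eqCan}, and Lemma \ref{lemFill} applies. By Lemma \ref{lemPf}, the integral vanishing cohomology is concentrated in degree $4$. The exact sequence
\[
H^{n-1}_{\mathrm{van}}\to H^n(X_0,\ZZ)\xrightarrow{\mathrm{sp}}H^n(X_t,\ZZ)\to H^n_{\mathrm{van}}
\]
shows that $\mathrm{sp}$ is surjective for $n=5$ and bijective for $n=6$.
\end{proof}

\begin{rem}
For $e>j$, the family $\mathcal{Q}\to B$ is a stable family of canonically polarized varieties with the same local structure. So both phenomena of Theorem \ref{thD} also occur on KSBA moduli spaces, at Gorenstein terminal points.
\end{rem}

\end{document}
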